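\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\tilde{\mathcal{K}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
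\newcommand{\bi}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\title{Rigidity and Non-Escape of Mass along Hecke Rays in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact orbits of the diagonal group along rational Hecke rays in the space of lattices over $\mathbb{F}_q((t^{-1}))$. For every $q$ and every non-constant polynomial $P$, we construct a quadratic irrational $\Theta$ such that the orbits attached to $P^k\Theta$ keep a fixed proportion of their mass in a fixed compact set for all $k$. This disproves both the generic and the maximal form of the escape of mass conjecture of Kemarsky, Paulin and Shapira. In addition, we show that in every dimension the orbits along a rational ray accumulate on a set with the Hausdorff dimension of a single orbit. All limit measures are therefore singular, and they have zero entropy. The average mass that does not escape converges to a rational number.
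\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Intro}

Fix $d\geq 2$. The group $A$ of positive diagonal matrices of determinant one acts on the space $X_d=\SL_d(\mathbb{R})/\SL_d(\mathbb{Z})$ of unimodular lattices, and each compact orbit $Ax$ carries a unique invariant probability measure $\mu_{Ax}$. A basic problem is to describe the limits of such measures. Building on lattices which Cassels \cite{C} introduced in connection with Minkowski's conjecture, Shapira \cite{S} found sequences of compact orbits whose measures tend to zero. Soffer Aranov \cite{SA} found such sequences over function fields, and used them to disprove the uniqueness part of Minkowski's conjecture there.

In these constructions the underlying field changes with the orbit. One can instead fix the field and pass to smaller and smaller sublattices, moving along a ray in a Hecke tree. Over $\mathbb{R}$ this leads to equidistribution.

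\begin{theorem}[Aka and Shapira \cite{AS}]
\label{thm:AS}
Let $\alpha$ be a real quadratic irrational and let $p$ be a prime. The compact orbits attached to $p^k\alpha$ equidistribute in $X_2$ as $k\to\infty$. In particular, every finite block of positive integers occurs in the period of the continued fraction of $p^k\alpha$ once $k$ is large.
\end{theorem}

In positive characteristic the opposite behaviour has been expected, namely that all of the mass escapes, at least for most $k$. We shall show that this expectation is wrong as well. The orbits are governed by a finite automaton, which confines them to a very thin set but can trap part of their mass forever.

\subsection{The Positive Characteristic Setting}
\label{subsec:Def}

Let $q$ be a power of a prime $p$. Put $\cR=\mathbb{F}_q[t]$, $\cK=\mathbb{F}_q(t)$ and $\tK=\mathbb{F}_q((t^{-1}))$, with the absolute value $|f|=q^{\deg f}$, and let $\cO=\mathbb{F}_q[[t^{-1}]]$. Vectors and matrices carry the maximum norm $\|\cdot\|$. Let $G=\GL_d(\tK)$ and $\Gamma=\GL_d(\cR)$, and let
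$$\cL_d=\tK^*\backslash G/\Gamma$$
be the space of lattices in $\tK^d$ up to homothety. We write $[g]$ for the class of $g\cR^d$. From now on $A$ is the group of all diagonal matrices in $G$, and $A(\cO)=A\cap\GL_d(\cO)$.

\begin{definition}
The \emph{depth} of $[g]\in\cL_d$ is
$$\Delta([g])=\frac1d\log_q|\det g|-\min\big\{\log_q\|\mathbf{v}\|:0\neq\mathbf{v}\in g\cR^d\big\}.$$
We write $\cL_d^{\leq T}=\{\fx\in\cL_d:\Delta(\fx)\leq T\}$.
\end{definition}

By Mahler's reduction theory \cite{Mah}, every $g\in G$ can be written as
\begin{equation}
\label{eqn:reduction}
g=u\diag(t^{e_1},\dots,t^{e_d})\gamma,\qquad u\in\GL_d(\cO),\quad e_i\in\mathbb{Z},\quad \gamma\in\Gamma,
\end{equation}
and then $\Delta([g])=\frac1d\sum_i e_i-\min_i e_i\geq 0$. So the sets $\cL_d^{\leq T}$ are compact and open, and they exhaust $\cL_d$. For an integer $r\geq1$ let
$$U_r=\{u\in\GL_d(\cO):\|u-I\|\leq q^{-r}\},\qquad B_r=A(\cO)U_r.$$
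These are open subgroups of $\GL_d(\cO)$, and $U_r$ is normal in $\GL_d(\cO)$. We give $\cL_d$ the metric whose balls of radius $q^{-r}$ are the $U_r$-orbits. Then $\cL_d$ has Hausdorff dimension $d^2-1$, and an $A$-orbit has dimension $d-1$.

Compact $A$-orbits come from fields. Let $L$ be an extension of $\cK$ of degree $d$ with $d$ distinct $\cK$-embeddings $\sigma_1,\dots,\sigma_d:L\to\tK$, and let $\bsig=(\sigma_1,\dots,\sigma_d):L\to\tK^d$. If $\Lambda\subseteq L$ is a free $\cR$-module of rank $d$, then $\bsig(\Lambda)$ is a lattice, and its $A$-orbit is compact by Dirichlet's unit theorem (see \cite[Chapter 14]{Ros}).

\begin{definition}
\label{def:ray}
Let $L$ and $\Lambda$ be as above, let $v\in\Lambda$ be primitive, and let $P\in\cR$ be non-constant. The \emph{rational Hecke ray} attached to these data is the sequence
$$\fx_k=[\bsig(\Lambda_k)],\qquad \Lambda_k=\cR v+P^k\Lambda,\qquad k\geq0.$$
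We denote by $\mu_k=\mu_{A\fx_k}$ the $A$-invariant probability measure on $A\fx_k$.
\end{definition}

Dividing $\Lambda$ by $v$ does not change the orbits $A\fx_k$, so we always take $v=1$. For $d=2$ this means that $\Lambda_k=\cR+\cR P^k\Theta$ for a quadratic irrational $\Theta\in\tK$, and $\mu_k$ records the period of the continued fraction of $P^k\Theta$. When $P$ is irreducible, these are the rational rays of \cite{KPS}.

De Mathan and Teuli\'e \cite{dMT} showed that the degrees of the partial quotients of $P^k\Theta$ are unbounded as $k$ varies. Kemarsky, Paulin and Shapira proved that a positive proportion of the mass escapes (see also \cite{PS}).

\begin{theorem}[\cite{KPS}]
\label{thm:KPS}
Let $d=2$ and let $P$ be irreducible. There is $c>0$ such that every accumulation point of $(\mu_k)$ has total mass at most $1-c$.
\end{theorem}

They conjectured that $\mu_k\to0$. This was disproved by Nesharim, Shapira and Soffer Aranov \cite{NSS} with the Thue--Morse series, and in odd characteristic by Soffer Aranov and Robertson \cite{SR} with the $p$-Cantor series. In these examples, mass survives only along sparse sequences of $k$. Two weaker forms of the conjecture were therefore put forward in \cite{SR}, and were verified there for the known examples. In the language of measures they read as follows.

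\begin{conjecture}
\label{conj:SR}
Let $d=2$ and let $P$ be irreducible. For every rational Hecke ray:
\begin{enumerate}
\item \emph{(Full maximal escape of mass.)} Some subsequence of $(\mu_k)$ tends to $0$.
\item \emph{(Full generic escape of mass.)} $\mu_k\to0$ along a set of integers of density one.
\end{enumerate}
\end{conjecture}

\subsection{Main Results}
\label{subsec:mainThms}

Our first theorem shows that both parts of Conjecture \ref{conj:SR} fail, over every finite field and for every $P$.

\begin{theorem}
\label{thm:NonEscape}
Let $P\in\cR$ be non-constant. The polynomial
\begin{equation}
\label{eqn:Theta}
X^2+(P^p-1)X+P^{p-1}
\end{equation}
has a root $\Theta\in\tK\setminus\cK$. There is $c>0$ such that the measures $\mu_k$ attached to $P^k\Theta$ have the following properties.
\begin{enumerate}
\item $\mu_k\big(\cL_2^{\leq (p\deg P)/2}\big)\geq c$ for every $k\geq1$.
\item Every accumulation point $\nu$ of $(\mu_k)$ satisfies $\nu\geq c\,\mu_{A\fy}$, where $\fy=[\bsig(\fa)]$ for some non-zero ideal $\fa$ of $\cR[\Theta]$.
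\end{enumerate}
\end{theorem}

So the question is not only how much mass escapes, but also where the rest of it goes. The next theorem restricts this very strongly, for every rational ray in every dimension. For comparison, the compact set $\cL_d^{\leq0}$ already contains $\gg q^{(d^2-d)T}$ orbits of $B_T$.

\begin{theorem}
\label{thm:Rigidity}
Let $d\geq2$, let $(\fx_k)$ be a rational Hecke ray, and let $Y$ be the closure of $\bigcup_{k\geq0}A\fx_k$. There is a constant $C_1$ such that for every integer $T\geq1$, the set $Y\cap\cL_d^{\leq T}$ meets at most $C_1T^d$ orbits of $B_T$.
\end{theorem}

\begin{corollary}
\label{cor:Entropy}
The set $Y$ has Hausdorff dimension $d-1$, and every $A$-invariant probability measure on $Y$ has zero entropy with respect to every $a\in A$. In particular, every accumulation point of $(\mu_k)$ is singular with respect to the Haar measure.
\end{corollary}

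For continued fractions this is the opposite of Theorem \ref{thm:AS}. There are $(q-1)q^{2T-1}$ blocks $(A_1,\dots,A_s)$ of non-constant polynomials with $\sum_i\deg A_i=T$, and almost none of them ever occurs.

\begin{corollary}
\label{cor:Blocks}
Let $\Theta\in\tK$ be a quadratic irrational and let $P\in\cR$ be non-constant. Only $O(T^2)$ blocks of total degree $T$ occur in the periodic parts of the continued fractions of all the $P^k\Theta$, $k\geq0$.
\end{corollary}

Finally, we prove a law for the amount of mass that survives, which replaces Conjecture \ref{conj:SR}. Part (2) extends Theorem \ref{thm:KPS} to all dimensions.

\begin{theorem}
\label{thm:Mass}
Let $d\geq2$ and let $(\fx_k)$ be a rational Hecke ray. There are a rational number $\rho\in[0,1)$ and constants $T_0,\eta,C_2>0$ such that for all $T\geq T_0$ and $m\geq0$,
\begin{equation}
\label{eqn:MeanMass}
\left|\frac1{p^m}\sum_{0\leq k<p^m}\mu_k\big(\cL_d^{\leq T}\big)-\rho\right|\leq C_2\left(\frac{T}{p^m}\right)^{\eta}.
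\end{equation}
Moreover:
\begin{enumerate}
\item The number $\rho$ depends only on $L$ and $P$.
\item There is $c>0$ such that $\mu_k(\{\Delta>ck\})\geq c$ for all large $k$.
\item If $\rho=0$, then $\mu_k\to0$ along a set of integers of density one.
\item If $\rho>0$, then there are $c'>0$ and an integer $K\geq1$ such that $\mu_k\big(\cL_d^{\leq T_0}\big)\geq c'$ whenever $Kp^m\leq k<(K+1)p^m$ for some $m\geq0$.
\end{enumerate}
\end{theorem}

Thus full generic escape of mass holds exactly when $\rho=0$. The examples of \cite{NSS,SR} have $\rho=0$, and those of Theorem \ref{thm:NonEscape} have $\rho>0$.

\begin{remark}
We do not know whether $\rho>0$ occurs for $d\geq3$. Also, for $d\geq3$ there are Hecke rays pointing to rational flags rather than to a single vector, and we do not treat those.
\end{remark}

All of the proofs use the Frobenius map. Its role in making the periods of $P^k\Theta$ short goes back to \cite{dMT,KPS}. Automatic structure in arrays of Hankel determinants, which encode these continued fractions when $P=t$, was found for particular series in \cite{APWW,NSS,SR}. Our automaton is in the spirit of Christol's theorem \cite{Chr}, and the scaling in Lemma \ref{lem:Depth} is the mechanism behind the $p$-fractals of Monsky and Teixeira \cite{MT}. What is new here is a single automaton which follows the lattices themselves, to any precision and for every field, together with the construction in \S\ref{sec:NonEscape}.

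\subsection{Structure of this Article}
In \S\ref{subsec:Frob} and \S\ref{subsec:Automaton} we construct the automaton. We use it in \S\ref{subsec:Rigidity} to prove Theorem \ref{thm:Rigidity} and its corollaries, and in \S\ref{subsec:Mass} to prove Theorem \ref{thm:Mass}. Theorem \ref{thm:NonEscape} is proved in \S\ref{sec:NonEscape}, which needs only formula \eqref{eqn:Average} from \S\ref{sec:Automaton}.

\section{Rigidity and Escape of Mass}
\label{sec:Automaton}

Throughout this section $(\fx_k)$ is a rational Hecke ray with $v=1$. Choose an $\cR$-basis $\omega_1=1,\omega_2,\dots,\omega_d$ of $\Lambda$, and put
$$M=(\sigma_i(\omega_j))_{i,j}\in G,\qquad h=\diag(1,P,\dots,P),\qquad a_{\bn}=\diag(t^{n_1},\dots,t^{n_{d-1}},1)$$
for $\bn\in\mathbb{Z}^{d-1}$. Then $\fx_k=[Mh^k]$. Every element of $A$ is the product of a scalar, an element of $A(\cO)$, and some $a_{\bn}$. It is therefore enough to understand the array
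$$g(\bz)=a_{\bn}Mh^k,\qquad \bz=(\bn,k)\in\cI:=\mathbb{Z}^{d-1}\times\mathbb{Z}_{\geq0}.$$
We write $\Delta(\bz)=\Delta([g(\bz)])$, and we call $\mathbb{Z}^{d-1}\times\{k\}$ the $k$-th \emph{row}.

The \emph{descendants of generation $m$} of $\bz$ are the points $p^m\bz+\be$ with $\be\in\{0,\dots,p^m-1\}^d$. Those of generation one are its \emph{children}. For each $m$, every point of $\cI$ is a descendant of generation $m$ of exactly one point.

\subsection{The Frobenius Recursion}
\label{subsec:Frob}

For a matrix $g$ over $\tK$, let $g^{(p)}$ be obtained by raising each entry to the $p$-th power. The map $g\mapsto g^{(p)}$ respects sums and products, and it maps $\Gamma$ and $\GL_d(\cO)$ into themselves. Applying it to \eqref{eqn:reduction} gives
\begin{equation}
\label{eqn:FrobDepth}
\Delta([g^{(p)}])=p\,\Delta([g]).
\end{equation}

Each $\omega_j^p$ is a $\cK$-linear combination of $\omega_1,\dots,\omega_d$, and $\omega_1^p=\omega_1$. Hence $M^{(p)}=M\Phi$ for a matrix $\Phi\in\GL_d(\cK)$ which fixes the first basis vector. In block form,
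$$\Phi=\begin{pmatrix}1&\bb'\\0&E'\end{pmatrix},\qquad \Phi^{-1}=\begin{pmatrix}1&\bb\\0&E\end{pmatrix}.$$
Let $D\in\cR\setminus\{0\}$ be a common denominator of the entries of $\Phi$ and $\Phi^{-1}$.

\begin{lemma}
\label{lem:Recursion}
Let $\bz=(\bn,k)\in\cI$ and $\be=(\bi,j)\in\{0,\dots,p-1\}^d$. Then
\begin{equation}
\label{eqn:Recursion}
g(p\bz+\be)=a_{\bi}\,g(\bz)^{(p)}\,\Psi_{k,j},\qquad\text{where}\quad \Psi_{k,j}=\begin{pmatrix}1&P^{pk+j}\bb\\0&P^jE\end{pmatrix}.
\end{equation}
The matrices $D\Psi_{k,j}$ and $DP^{p-1}\Psi_{k,j}^{-1}$ have entries in $\cR$.
\end{lemma}

\begin{proof}
We have $g(\bz)^{(p)}=a_{p\bn}M\Phi h^{pk}$ and $g(p\bz+\be)=a_{\bi}a_{p\bn}Mh^{pk+j}$. So \eqref{eqn:Recursion} holds with $\Psi_{k,j}=h^{-pk}\Phi^{-1}h^{pk+j}$, which is the displayed matrix. Its inverse is
$$h^{-pk-j}\Phi h^{pk}=\begin{pmatrix}1&P^{pk}\bb'\\0&P^{-j}E'\end{pmatrix}.$$
The last assertion follows, since $0\leq j\leq p-1$.
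\end{proof}

The point is that the denominators in \eqref{eqn:Recursion} do not grow with $k$. We shall use the following comparison. If two lattices satisfy $\alpha \Sigma\subseteq\Sigma'\subseteq\beta\Sigma$ with $\alpha,\beta\in\tK^*$, then
\begin{equation}
\label{eqn:Compare}
|\Delta([\Sigma])-\Delta([\Sigma'])|\leq\log_q|\alpha/\beta|.
\end{equation}
Indeed, on passing from $\Sigma$ to $\Sigma'$, the length of the shortest vector and the $d$-th root of the covolume are both multiplied by factors in $[|\beta|,|\alpha|]$.

\begin{lemma}
\label{lem:Depth}
Put $C=p-1+\deg(D^2P^{p-1})$. If $\bw$ is a descendant of generation $m$ of $\bz$, then
$$\big|p^{-m}\Delta(\bw)-\Delta(\bz)\big|<C.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Recursion}, $DP^{p-1}\cR^d\subseteq\Psi_{k,j}\cR^d\subseteq D^{-1}\cR^d$. Multiplication by $a_{\bi}$ changes the depth by at most $p-1$. So \eqref{eqn:FrobDepth}, \eqref{eqn:Recursion} and \eqref{eqn:Compare} give $|\Delta(p\bz+\be)-p\Delta(\bz)|\leq C$ for every child of $\bz$. After $m$ generations the error is at most $C(1+p+\dots+p^{m-1})<Cp^m$.
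\end{proof}

\subsection{The Automaton}
\label{subsec:Automaton}

Put $N=D^2P$, and let $\Gamma(N)$ be the group of $\gamma\in\Gamma$ with $\gamma\equiv I\bmod N$.

\begin{definition}
\label{def:Equiv}
Let $r\geq1$. For $\bz=(\bn,k)$ and $\bz'=(\bn',k')$ in $\cI$, we write $\bz\sim_r\bz'$ if
$$P^k\equiv P^{k'}\bmod N\qquad\text{and}\qquad g(\bz')\in\tK^*\,U_r\,g(\bz)\,\Gamma(N).$$
\end{definition}

This is an equivalence relation, and equivalent points have the same depth. The next proposition is the heart of this section. It says that the class of a point determines the classes of its children, and that precision improves from one generation to the next.

\begin{proposition}
\label{prop:Automaton}
Let $r\geq0$. If $\bz\sim_{r+1}\bz'$, then $p\bz+\be\sim_{pr+1}p\bz'+\be$ for every $\be\in\{0,\dots,p-1\}^d$.
\end{proposition}

\begin{proof}
Write $\be=(\bi,j)$. Clearly $P^{pk+j}\equiv P^{pk'+j}\bmod N$. Let $g(\bz')=\lambda u\,g(\bz)\gamma$ with $\lambda\in\tK^*$, $u\in U_{r+1}$ and $\gamma\in\Gamma(N)$, and put $\Psi=\Psi_{k,j}$ and $\Psi'=\Psi_{k',j}$. By \eqref{eqn:Recursion},
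$$g(p\bz'+\be)=\lambda^p\cdot\big(a_{\bi}u^{(p)}a_{\bi}^{-1}\big)\cdot g(p\bz+\be)\cdot\big(\Psi^{-1}\gamma^{(p)}\Psi\big)\cdot\big(\Psi^{-1}\Psi'\big).$$
We check the three bracketed factors.

First, $\|u^{(p)}-I\|\leq q^{-p(r+1)}$, and conjugation by $a_{\bi}$ multiplies each entry by a factor of absolute value at most $q^{p-1}$. So the first factor lies in $U_{pr+1}$.

Second, $\gamma^{(p)}\equiv I\bmod N^p$. By Lemma \ref{lem:Recursion}, the entries of $\Psi^{-1}(\gamma^{(p)}-I)\Psi$ lie in
$$N^pD^{-2}P^{1-p}\cR=D^{2p-2}P\cR\subseteq N\cR.$$
The determinant of the second factor is $\det\gamma^{(p)}\in\mathbb{F}_q^*$, so this factor lies in $\Gamma(N)$.

Third,
$$\Psi^{-1}\Psi'=\begin{pmatrix}1&(P^{k'}-P^k)^pP^j\bb\\0&I\end{pmatrix}.$$
The entries of the upper right block lie in $N^pD^{-1}\cR\subseteq N\cR$, so this factor lies in $\Gamma(N)$ too.
\end{proof}

\begin{lemma}
\label{lem:Finite}
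\leavevmode
\begin{enumerate}
\item For each $r$ and $T$, the points with $\Delta(\bz)\leq T$ form finitely many $\sim_r$-classes.
\item For each $k$, the $\sim_1$-class of $(\bn,k)$ is a periodic function of $\bn$, that is, it is invariant under a subgroup of finite index in $\mathbb{Z}^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $\cL_d^{\leq T}$ consists of finitely many $U_r$-orbits, and both $\Gamma/\Gamma(N)$ and $\cR/N\cR$ are finite. This proves (1).

For (2), let $\varepsilon$ run over the group of elements of $L^*$ with $\varepsilon\Lambda_k=\Lambda_k$. Then
$$\diag(\bsig(\varepsilon))Mh^k=Mh^k\gamma_\varepsilon,\qquad \diag(\bsig(\varepsilon))=\sigma_d(\varepsilon)\,u_\varepsilon\,a_{\mathbf{m}(\varepsilon)},$$
with $\gamma_\varepsilon\in\Gamma$, $u_\varepsilon\in A(\cO)$ and $\mathbf{m}(\varepsilon)\in\mathbb{Z}^{d-1}$. All three depend homomorphically on $\varepsilon$, and by the unit theorem the image of $\mathbf{m}$ has finite index. The conditions $\gamma_\varepsilon\in\Gamma(N)$ and $u_\varepsilon\in U_1$ define a subgroup of finite index. For $\varepsilon$ in this subgroup, the identity
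$$\sigma_d(\varepsilon)\,u_\varepsilon\,g(\bn+\mathbf{m}(\varepsilon),k)=g(\bn,k)\,\gamma_\varepsilon$$
shows that $(\bn+\mathbf{m}(\varepsilon),k)\sim_1(\bn,k)$ for every $\bn$.
\end{proof}

We denote the mean value of a periodic function on $\mathbb{Z}^{d-1}$ by $\mathbb{E}_{\bn}$. For a bounded continuous function $f$ on $\cL_d$, let $f^\flat$ be its average over the compact group $A(\cO)$. The function $\bn\mapsto f^\flat(a_{\bn}\fx_k)$ is invariant under translation by each $\mathbf{m}(\varepsilon)$. Since $\mu_k$ is the only invariant probability measure on $A\fx_k$,
\begin{equation}
\label{eqn:Average}
\int f\,d\mu_k=\mathbb{E}_{\bn}\,f^\flat(a_{\bn}\fx_k).
\end{equation}
In particular, $\mu_k(\cL_d^{\leq T})$ is the density of the points of depth at most $T$ in the $k$-th row.

\subsection{Proof of Theorem \ref{thm:Rigidity} and its Corollaries}
\label{subsec:Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:Rigidity}]
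Let $J'$ be the number of $\sim_2$-classes of depth at most $C+1$. Choose $m$ with $T\leq p^m<pT$. Let $\bw\in\cI$ have depth at most $T$, and write $\bw=p^m\bz+\be$ with $\be\in\{0,\dots,p^m-1\}^d$. By Lemma \ref{lem:Depth}, $\Delta(\bz)<C+1$.

Applying Proposition \ref{prop:Automaton} $m$ times, we see that the $\sim_{p^m+1}$-class of $\bw$ is determined by $\be$ and the $\sim_2$-class of $\bz$. So the lattices $[g(\bw)]$ of depth at most $T$ lie in at most $J'p^{md}\leq J'p^dT^d$ orbits of $U_T$.

Every point of $A\fx_k$ lies in the $A(\cO)$-orbit of some $[g(\bn,k)]$, which has the same depth. Hence $\bigcup_kA\fx_k\cap\cL_d^{\leq T}$ meets at most $J'p^dT^d$ orbits of $B_T$. These orbits are open, and so is $\cL_d^{\leq T}$, so the same bound holds for the closure $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Entropy}]
Scalars act trivially, so a $B_T$-orbit is a union of at most $q^{(d-1)T}$ orbits of $U_T$. Thus each compact subset of $Y$ is covered by $O(T^dq^{(d-1)T})$ balls of radius $q^{-T}$. Hence $\dim Y\leq d-1$, and equality holds because $Y$ contains an $A$-orbit. A ball of radius $q^{-T}$ has Haar measure $O(q^{-(d^2-1)T})$, so $Y$ is Haar null. The accumulation points of $(\mu_k)$ are supported on $Y$, so they are singular.

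Now let $\nu$ be an $A$-invariant probability measure on $Y$ and let $a\in A$. Let $\xi_r$ be the finite partition of $\cL_d$ into the $U_r$-orbits in $\cL_d^{\leq r}$ and the complement of $\cL_d^{\leq r}$. These partitions increase to the Borel $\sigma$-algebra, so it suffices to show that $h_\nu(a,\xi_r)=0$ for each $r$.

There is an integer $\kappa\geq1$, depending on $a$, such that $a^iU_{r+\kappa n}a^{-i}\subseteq U_r$ for $0\leq i<n$. Put $T=r+\kappa n$. The atoms of $\xi_r^n=\bigvee_{i<n}a^{-i}\xi_r$ are invariant under $(A(\cO)\cap U_r)U_T$, which has index at most $q^{dr}$ in $B_T$. By Theorem \ref{thm:Rigidity}, the set $Y\cap\cL_d^{\leq T}$ meets only $O(n^d)$ of these atoms. Conditioning on whether $\Delta\leq T$, we get
$$H_\nu(\xi_r^n)\leq\log2+O(\log n)+\nu(\{\Delta>T\})\cdot n\log|\xi_r|=o(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Blocks}]
Take $L=\cK(\Theta)\subseteq\tK$, let $\sigma_1$ be the inclusion, and write $\bar\xi=\sigma_2(\xi)$. A block in the periodic part of $P^k\Theta$ is the beginning of the continued fraction of a complete quotient $\xi$ which is reduced, meaning that $|\xi|>1>|\bar\xi|$. The module $\cR+\cR\xi$ is an $L^*$-multiple of $\Lambda_k$. So the matrix
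$$g_\xi=\begin{pmatrix}1/\xi&0\\0&1\end{pmatrix}\begin{pmatrix}\xi&1\\\bar\xi&1\end{pmatrix}=\begin{pmatrix}1&1/\xi\\\bar\xi&1\end{pmatrix}\in\GL_2(\cO)$$
defines a point $[g_\xi]\in Y\cap\cL_2^{\leq0}$.

Put $T'=2T+1$, and suppose that $[g_{\xi'}]\in B_{T'}[g_\xi]$. Then $g_{\xi'}=\lambda b\,g_\xi\gamma$ with $\lambda\in\tK^*$, $b\in B_{T'}$ and $\gamma\in\Gamma$. Comparing determinants gives $|\lambda|=1$, and so $\gamma\in\Gamma\cap\GL_2(\cO)=\GL_2(\mathbb{F}_q)$. Modulo $t^{-T'}\cO$, the row $(1,1/\xi')$ is a unit multiple of $(1,1/\xi)\gamma$. Thus $\xi$ and $\gamma$ determine $1/\xi'$ modulo $t^{-T'}\cO$.

By Theorem \ref{thm:Rigidity}, the numbers $1/\xi$ therefore lie in at most $|\GL_2(\mathbb{F}_q)|\,C_1(2T+1)^2$ classes modulo $t^{-2T-1}\cO$. By Legendre's criterion, all elements of one class have the same convergents with denominators of degree at most $T$. So each class accounts for at most one block of total degree $T$.
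\end{proof}

\subsection{Proof of Theorem \ref{thm:Mass}}
\label{subsec:Mass}

We divide the points of $\cI$ into three types.

\begin{definition}
A point $\bz\in\cI$ is \emph{lost} if $\Delta(\bz)>2C$. It is \emph{persistent} if neither it nor any of its descendants is lost. Otherwise it is \emph{transient}.
\end{definition}

By Proposition \ref{prop:Automaton} with $r=0$, the type of a point depends only on its $\sim_1$-class. By Lemma \ref{lem:Depth},
\begin{equation}
\label{eqn:Lost}
\Delta(\bw)>Cp^m\quad\text{for every descendant $\bw$ of generation $m$ of a lost point.}
\end{equation}
In particular, descendants of lost points are lost. Descendants of persistent points are persistent by definition.

Given $\bz\in\cI$, define a random sequence by $\bz_0=\bz$ and $\bz_{m+1}=p\bz_m+\be_m$, where the $\be_m$ are independent and uniform in $\{0,\dots,p-1\}^d$. Then $\bz_m$ is a uniformly chosen descendant of generation $m$ of $\bz$. Let $\pi(\bz)$ be the probability that some $\bz_m$ is persistent.

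\begin{lemma}
\label{lem:Markov}
There are $C_3,\eta>0$ such that, for every $\bz$ and $m$, the point $\bz_m$ is transient with probability at most $C_3p^{-\eta m}$. The number $\pi(\bz)$ is rational and depends only on the $\sim_1$-class of $\bz$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:Automaton}, the $\sim_1$-classes of the $\bz_m$ form a Markov chain with rational transition probabilities. By Lemma \ref{lem:Finite}, we can choose an integer $J\geq1$ which bounds the number of classes that are not lost. A shortest path from a transient class to a lost class visits no class twice, so it has length at most $J$. Hence from a transient class the chain becomes lost within $J$ steps with probability at least $p^{-dJ}$. It never returns to the transient classes after leaving them. So $\bz_m$ is transient with probability at most $(1-p^{-dJ})^{\lfloor m/J\rfloor}$.

The function $\pi$ equals $0$ on lost classes and $1$ on persistent classes, and it satisfies
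$$\pi(\bz)=p^{-d}\sum_{\be}\pi(p\bz+\be).$$
This is a finite linear system with rational coefficients for the values of $\pi$ on transient classes. It has a unique solution, because the powers of the transition matrix restricted to these classes tend to zero. So the solution is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mass}]
Put $T_0=2C$ and $\rho=\mathbb{E}_{\bn}\,\pi(\bn,0)$. By Lemmas \ref{lem:Finite} and \ref{lem:Markov}, $\rho$ is a rational number in $[0,1]$. The rows $0\leq k<p^m$ consist exactly of the descendants of generation $m$ of row $0$. So by \eqref{eqn:Average},
\begin{equation}
\label{eqn:MassProb}
\frac1{p^m}\sum_{0\leq k<p^m}\mu_k\big(\cL_d^{\leq T}\big)=\mathbb{E}_{\bn}\,\mathbb{P}\big(\Delta(\bz_m)\leq T\mid\bz_0=(\bn,0)\big).
\end{equation}

Let $T\geq T_0$, and let $s$ be the least integer with $p^s\geq T$. If $s>m$, then $T>p^m$ and \eqref{eqn:MeanMass} is trivial for $C_2\geq1$. Suppose that $s\leq m$. If $\bz_{m-s}$ is persistent, then $\Delta(\bz_m)\leq T$. If $\bz_{m-s}$ is lost, then $\Delta(\bz_m)>T$ by \eqref{eqn:Lost}. Therefore the event $\{\Delta(\bz_m)\leq T\}$ and the event defining $\pi(\bz_0)$ can differ only when $\bz_{m-s}$ is transient. By Lemma \ref{lem:Markov}, this has probability at most
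$$C_3p^{-\eta(m-s)}\leq C_3(pT/p^m)^{\eta}.$$
Together with \eqref{eqn:MassProb}, this proves \eqref{eqn:MeanMass}.

(1) Let $\Lambda'\subseteq L$ be another module in which $1$ is primitive. Choose $Q\in\cR\setminus\{0\}$ with $Q\Lambda\subseteq\Lambda'\subseteq Q^{-1}\Lambda$. Then $Q\Lambda_k\subseteq\Lambda'_k\subseteq Q^{-1}\Lambda_k$ for all $k$. By \eqref{eqn:Compare}, the depths in the two arrays differ by at most $2\deg Q$ at every point. The limit in \eqref{eqn:MeanMass} is the same for all large $T$, so the two values of $\rho$ agree.

(2) The lattice $Mh^K\cR^d$ contains $(1,\dots,1)$, and its covolume tends to infinity with $K$. So there is $K_0\geq1$ such that $(\mathbf{0},K)$ is lost for every $K\geq K_0$. By Lemma \ref{lem:Finite}(2), there is $c_1>0$ such that the lost points have density at least $c_1$ in each of the rows $K_0\leq K<pK_0$. Given $k\geq K_0$, let $m$ be maximal with $K_0p^m\leq k$. Then $K=\lfloor k/p^m\rfloor$ is one of these rows. The points of row $k$ which descend from lost points of row $K$ have density at least $c_1$. By \eqref{eqn:Lost}, their depth exceeds $Cp^m>Ck/(pK_0)$. This proves (2), and it also shows that $\rho<1$.

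(3) Suppose that $\rho=0$. For large $H$, apply \eqref{eqn:MeanMass} with $T=\sqrt H$ and $H\leq p^m<pH$. This gives
$$\frac1H\sum_{0\leq k<H}\mu_k\big(\cL_d^{\leq\sqrt k}\big)=O(H^{-\eta/2}).$$
A non-negative sequence whose averages tend to zero tends to zero along a set of density one.

(4) If $\rho>0$, then there is a persistent point. Passing to one of its children, we may assume that it lies in a row $K\geq1$. By Lemma \ref{lem:Finite}(2), the persistent points have positive density $c'$ in this row. If $Kp^m\leq k<(K+1)p^m$, then their descendants have density $c'$ in row $k$, and all of them have depth at most $T_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:NonEscape}}
\label{sec:NonEscape}

In this section $d=2$, $\delta=\deg P$ and $a_s=\diag(t^s,1)$. We shall construct a linear map which carries $\Lambda_k$ onto an ideal of $\cR[\Theta]$, and which is almost diagonal along a long stretch of the orbit. Along this stretch $A\fx_k$ shadows one of finitely many compact orbits. We then show that the stretch is a fixed proportion of the period.

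\subsection{The Field}

The Newton polygon of \eqref{eqn:Theta} over $\tK$ has two distinct slopes. So this polynomial has two roots in $\tK$, of absolute values $|P|^p$ and $|P|^{-1}$. The second root is integral over $\cR$ and does not lie in $\cR$, so the polynomial is irreducible over $\cK$. Let $\Theta$ be either root, and put
$$L=\cK(\Theta),\qquad\Lambda=\cR[\Theta],\qquad\Lambda_k=\cR+P^k\Lambda=\cR+\cR P^k\Theta.$$
Each $\Lambda_k$ is a subring of $\Lambda$. For $v\in L$ we write $\bar v$ for its conjugate, $\Nm(v)=v\bar v$ and $v_i=\sigma_i(v)$. Exchanging the two coordinates does not affect the theorem, so we may assume that $|\Theta_1|=|P|^p$.

The polynomial \eqref{eqn:Theta} is designed so that the element $\theta=1+P\Theta$ has very small norm:
\begin{equation}
\label{eqn:NormTheta}
\Nm(\theta)=1+P(1-P^p)+P^2\cdot P^{p-1}=1+P.
\end{equation}
Consequently
\begin{equation}
\label{eqn:SizeTheta}
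|\theta_1|=|P|^{p+1},\qquad|\theta_2|=|P|^{-p}.
\end{equation}

\begin{lemma}
\label{lem:Ideals}
The lattices $[\bsig(\fa)]$, where $\fa$ is a non-zero ideal of $\Lambda$, lie on finitely many $A$-orbits. Each of these orbits is contained in $\cL_2^{\leq p\delta/2}$.
\end{lemma}

\begin{proof}
The covolume of $\bsig(\fa)$ is $[\Lambda:\fa]\,|\Theta_1-\Theta_2|=[\Lambda:\fa]\,|P|^p$. For $0\neq w\in\fa$ we have $|w_1w_2|=[\Lambda:w\Lambda]\geq[\Lambda:\fa]$. So for every $a\in A$,
$$\|a\,\bsig(w)\|^2\geq|\det a|\,|w_1w_2|\geq|P|^{-p}\cdot\operatorname{covol}(a\,\bsig(\fa)).$$
This says that $\Delta(a[\bsig(\fa)])\leq p\delta/2$.

Since $\Delta\geq0$, there is $0\neq w\in\fa$ with $|w_1w_2|\leq[\Lambda:\fa]\,|P|^p$. Then $w^{-1}\fa$ is an $\cR$-module which contains $\Lambda$ with index at most $|P|^p$. There are only finitely many such modules in $L$, and $[\bsig(w^{-1}\fa)]$ lies on the orbit of $[\bsig(\fa)]$.
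\end{proof}

\subsection{The Shadowing Map}

Fix $k\geq1$, and choose a power $n$ of $p$ with
$$n\leq k\leq pn.$$
Define a $\cK$-linear map $\varphi:L\to L$ by $\varphi(v)=\theta^nv-\bar v$. In the coordinates given by $\bsig$, its matrix is
\begin{equation}
\label{eqn:Phi}
\begin{pmatrix}\theta_1^n&-1\\-1&\theta_2^n\end{pmatrix}=\begin{pmatrix}\theta_1^n&0\\0&\theta_2^n\end{pmatrix}W,\qquad W=\begin{pmatrix}1&-\theta_1^{-n}\\-\theta_2^{-n}&1\end{pmatrix}.
\end{equation}
Since $n$ is a power of $p$, we have $\theta^n=1+P^n\Theta^n$. For the same reason, \eqref{eqn:NormTheta} gives
$$\det\varphi=(1+P)^n-1=P^n.$$

\begin{lemma}
\label{lem:Image}
The module $\varphi(\Lambda_k)$ is equal to the ideal $\fa=P^n\Theta^n\Lambda+P^k\Lambda$.
\end{lemma}

\begin{proof}
If $v\in\Lambda_k$, then $v-\bar v\in P^k\Lambda$, and so
$$\varphi(v)=P^n\Theta^nv+(v-\bar v)\in\fa.$$
The map $\varphi$ sends $\Lambda$ into itself, so $[\Lambda:\varphi(\Lambda_k)]=|\det\varphi|\,[\Lambda:\Lambda_k]=|P|^{n+k}$. It remains to show that $[\Lambda:\fa]\geq|P|^{n+k}$.

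Modulo $P$, the polynomial \eqref{eqn:Theta} is $X(X-1)$. By Hensel's lemma it has a root $\zeta\equiv0\bmod P$ in the $P$-adic completion of $\cR$. We have $\zeta(\zeta+P^p-1)=-P^{p-1}$, and the second factor is a unit, so $P^{p-1}$ divides $\zeta$. Because $0\leq k-n\leq(p-1)n$, the surjective ring homomorphism
$$\Lambda\to\cR/P^{k-n}\cR,\qquad\Theta\mapsto\zeta,$$
vanishes on $\mathfrak{b}=\Theta^n\Lambda+P^{k-n}\Lambda$. Hence $[\Lambda:\mathfrak{b}]\geq|P|^{k-n}$. Finally $\fa=P^n\mathfrak{b}$, so $[\Lambda:\fa]\geq|P|^{2n}|P|^{k-n}=|P|^{n+k}$.
\end{proof}

Put $\fy_k=[\bsig(\theta^{-n}\fa)]$. It lies on one of the finitely many orbits in Lemma \ref{lem:Ideals}. Let
$$I_n=\{s\in\mathbb{Z}:np\delta\leq s\leq n(p+1)\delta\}.$$

\begin{proposition}
\label{prop:Shadow}
For every $s\in I_n$ we have $a_s\fx_k\in\GL_2(\cO)\,a_s\fy_k$. If $s$ is at distance at least $r\geq1$ from both ends of $I_n$, then $a_s\fx_k\in U_r\,a_s\fy_k$.
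\end{proposition}

\begin{proof}
By \eqref{eqn:Phi} and Lemma \ref{lem:Image}, $W\fx_k=\fy_k$. So $a_s\fy_k=(a_sWa_s^{-1})\,a_s\fx_k$, where
$$a_sWa_s^{-1}=\begin{pmatrix}1&-t^s\theta_1^{-n}\\-t^{-s}\theta_2^{-n}&1\end{pmatrix}.$$
By \eqref{eqn:SizeTheta}, the off-diagonal entries have absolute values $q^{s-n(p+1)\delta}$ and $q^{np\delta-s}$. The determinant is $1-(1+P)^{-n}$, which is a unit of $\cO$. Both assertions follow.
\end{proof}

\subsection{Conclusion of the Proof}

The group $\Lambda^*$ has rank one and $\Lambda/P\Lambda$ is finite. So there is a unit $\varepsilon\in\Lambda^*$ with $\varepsilon\equiv1\bmod P\Lambda$ and $|\varepsilon_1|>1$. Put
$$\tau=\log_q|\varepsilon_1/\varepsilon_2|,\qquad c=\frac{\delta}{p\tau}.$$
These numbers do not depend on $k$. Since $q^{\tau/2}=|\Nm(\varepsilon-1)|\geq|P|^2$, we have $\tau\geq4\delta$.

\begin{proof}[Proof of Theorem \ref{thm:NonEscape}]
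As $pn$ is a power of $p$ and $k\leq pn$,
$$\varepsilon^{\pm pn}\in1+P^{pn}\Lambda\subseteq\Lambda_k.$$
So $\varepsilon^{pn}$ is a unit of the ring $\Lambda_k$, and the sequence $s\mapsto f^\flat(a_s\fx_k)$ in \eqref{eqn:Average} has period $pn\tau$. The interval $I_n$ contains $n\delta+1\leq pn\tau$ integers. Hence, for every bounded continuous $f\geq0$,
\begin{equation}
\label{eqn:Lower}
\int f\,d\mu_k\geq\frac1{pn\tau}\sum_{s\in I_n}f^\flat(a_s\fx_k).
\end{equation}

Take $f$ to be the indicator function of $\cL_2^{\leq p\delta/2}$, which is invariant under $\GL_2(\cO)$. By Proposition \ref{prop:Shadow} and Lemma \ref{lem:Ideals}, every term of the sum in \eqref{eqn:Lower} equals $1$. Therefore
$$\mu_k\big(\cL_2^{\leq p\delta/2}\big)\geq\frac{n\delta+1}{pn\tau}>c,$$
which proves (1).

For (2), let $\mu_k\to\nu$ along a subsequence. By Lemma \ref{lem:Ideals}, we may assume that $A\fy_k=A\fy$ is constant along it. Let $f\geq0$ be locally constant with compact support. Then $f$ is $U_r$-invariant for some $r$, and so is $f^\flat$, because $A(\cO)$ normalizes $U_r$. By Proposition \ref{prop:Shadow},
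$$f^\flat(a_s\fx_k)=f^\flat(a_s\fy_k)$$
for all but at most $2r$ values of $s\in I_n$. The unit $\varepsilon$ preserves every fractional ideal of $\Lambda$. So the sequence $s\mapsto f^\flat(a_s\fy_k)$ has period $\tau$, and its mean is $\int f\,d\mu_{A\fy}$. Thus \eqref{eqn:Lower} gives
$$\int f\,d\mu_k\geq\frac1{pn\tau}\left(n\delta\int f\,d\mu_{A\fy}-O_f(1)\right).$$
Letting $k\to\infty$, and hence $n\to\infty$, we obtain $\int f\,d\nu\geq c\int f\,d\mu_{A\fy}$. Since $f$ was arbitrary, $\nu\geq c\,\mu_{A\fy}$.
\end{proof}

\end{document}
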